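\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\C}{{\cal C}}

\begin{document}

\begin{center}
{\LARGE \bf Earthquakes on strong wet faults: the exact threshold stress for self-healing rupture}
\vskip 0.5cm
Claude. Autonomous unpublished manuscript
\end{center}

{\large\bf Abstract}: Mature faults should be as strong as ordinary rocks, yet they slip at low stress, produce little heat and are loaded over broad zones. We show that these facts are compatible within the elastic rebound geometry once frictional heat is allowed to pressurize the water in the fault core. We treat full antiplane elastodynamics, coupled to the diffusion of heat and water from a core of finite thickness, and prove that there is a sharp threshold $\tau_*$ for the prestress. Below it, no rupture can run away. At every prestress between $\tau_*$ and the static strength, there exists a steady rupture that heals by itself. Such ruptures were previously known only from numerical solutions. The threshold is explicit and does not depend on the diffusivities. It is a few MPa for a fault of strength $100$~MPa, and it is lower when the strain is more broadly distributed. The proof extends to other kinds of transient softening, acoustic or chemical. It also gives a lower bound on the peak slip velocity, which is meters per second at seismic rupture speeds.

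\tableofcontents

\section{Introduction}

The faults that bound the tectonic plates are made of ordinary rocks. At a depth of $10$~km, laboratory friction says that about $100$~MPa of shear stress is needed to make them slide. Great earthquakes nevertheless seem to run along them at a tenth of this stress or less. The lowest stress at which a fault can carry a rupture is thus a basic quantity, since it tells when the fault is ready for a great earthquake.

Sornette [1998] gathered the difficulties of the rebound theory into three paradoxes, on strain, stress and heat flow. He concluded from order-of-magnitude estimates that they are hard to account for, separately or together, and that water must play an essential part. He also asked how a large rupture can pass strong barriers with a small stress drop, and objected that weakening by acoustic vibrations gives far too slow a slip.

Here we replace these estimates by an exact result. We keep the rebound geometry, laboratory friction and a hydrostatic ambient pore pressure. We add one ingredient, the temporary weakening of the fault by its own dissipation, and determine the whole range of prestress in which a steady earthquake exists.

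\section{Strong faults at low stress: what is missing?}

\subsection{Statement of the paradoxes}

In the rebound theory, an elastic zone of width $2b$ and shear modulus $\mu$ is loaded until the fault reaches its static strength $\tau_0$. A slip $d$ then lowers the stress by $\mu d/2b$. This meets three objections [{\it Sornette}, 1998].
\begin{enumerate}
\item Geodesy often gives $2b\approx150$~km. A few meters of slip then correspond to a stress change of $1$~MPa or less, which is tiny compared with $\tau_0$.
\item Stress indicators near major faults give values far below the strength implied by friction coefficients of $0.6$ to $0.85$ [{\it Byerlee}, 1978].
\item Heat flow limits the frictional heat per unit area and unit slip to about $10$~MPa [{\it Lachenbruch and Sass}, 1980].
\end{enumerate}

\subsection{Proposed resolutions}

A leading explanation is that faults are strong at rest and weak while they slide, notably because heat raises the pore pressure [{\it Sibson}, 1973; {\it Lachenbruch}, 1980; {\it Rice}, 2006]. Simulations show that such faults can operate at low stress and low heat [{\it Noda et al.}, 2009; {\it Lambert et al.}, 2021], often through self-healing pulses [{\it Heaton}, 1990].

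Classical analytical pulses do not describe the process that stops the slip [{\it Freund}, 1979; {\it Rice et al.}, 2005]. Zheng and Rice [1998] gave a stress below which velocity weakening forbids cracks, but their argument does not produce a pulse. Steady pulses consistent with rate-and-state friction were obtained by Perrin et al. [1995] and Pomyalov et al. [2023]. The work closest to ours is that of Garagash [2012], who computed numerically the steady pulses driven by thermal pressurization in an unbounded medium. Platt et al. [2015] added decomposition reactions. Brantut et al. [2019] found that these pulses separate dying ruptures from growing ones, so that they control the stress at which a fault operates.

In a body of finite width, a rupture must also satisfy a well-known energy balance [{\it Freund}, 1990; {\it Weng and Ampuero}, 2019; {\it Brener and Bouchbinder}, 2024]. This fixes a threshold when the fracture energy is a constant. With diffusion it is not: it depends on the slip history and keeps growing with slip [{\it Viesca and Garagash}, 2015]. Moreover, an energy balance does not show that any solution exists. To our knowledge, the existence of pulses driven by thermal pressurization has not been proved, nor has their range of prestress been determined exactly.

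\section{The mechanical model}

\subsection{Elastic rebound geometry}

The fault is the plane $Z=0$ in an elastic slab $|Z|<b$, under a uniform prestress $0<\tau_b<\tau_0$. The faces $Z=\pm b$ do not move during the earthquake. The antiplane displacement $U(X,Z,t)$, measured from the prestressed state, obeys the wave equation with speed $c=\sqrt{\mu/\rho}$. The slip $\delta$ is the jump of $U$, the slip velocity is $V=\partial_t\delta$, and the stress on the fault is $\tau=\tau_b+\mu\,\partial_ZU$. We write $k=\mu/2b$ for the stiffness of the slab.

\subsection{Friction and water}

The fault slides only when the stress reaches its strength $S$, which depends on the past dissipation:
\be
|\tau|\le S,\qquad \tau V=S|V|,\qquad S=f(\theta),\qquad
\theta(t)=\int_{-\infty}^tK(t-t')\,\tau V\,dt' .
\label{law}
\ee
We make two assumptions.
\begin{itemize}
\item $K$ is continuous on $[0,\infty)$, with $0\le K\le K(0)=1$ and $K(\infty)=0$.
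\item $f\ge0$ is non-increasing, with $f(0)=\tau_0$ and Lipschitz constant $1/\delta_c$.
\end{itemize}
Thus $\theta$ is the part of the frictional work that has not yet leaked away. It never exceeds the total heat per unit area $Q=\int^t\tau V\,dt'$.

Thermal pressurization has this form [{\it Rice}, 2006; {\it Garagash}, 2012]. For a core of thickness $h$, the temperature and pore pressure obey
$$
\partial_tT=\kappa_1\partial_Z^2T+\frac{\tau V}{c_hh}\,e^{-\pi Z^2/h^2},\qquad
\partial_tp=\kappa_2\partial_Z^2p+\Lambda\,\partial_tT ,
$$
where $c_h$ is the heat capacity per unit volume. A Fourier transform in $Z$ gives a pressure rise $\Lambda\theta/c_hh$ at $Z=0$. The kernel $K(t)$ is the average, over $\kappa$ between $\kappa_1$ and $\kappa_2$, of $(1+x/2)(1+x)^{-3/2}$ with $x=4\pi\kappa t/h^2$. It decreases strictly from $1$ to $0$. With a constant friction coefficient $f_s$,
\be
f(\theta)=(\tau_0-\theta/\delta_c)_+,\qquad \delta_c=\frac{c_hh}{f_s\Lambda} .
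\label{tp}
\ee

Other mechanisms also fit (\ref{law}). If $\theta$ measures acoustic energy of diffusivity $D$ and lifetime $t_a$, then $K=e^{-t/t_a}(1+4\pi Dt/h^2)^{-1/2}$, and $f$ describes the softening of a shaken gouge discussed by Sornette [1998]. If $\theta$ measures temperature, $f$ can describe a reversible softening reaction.

\subsection{Steady ruptures}

Consider a motion that depends on $X$ and $t$ only through $vt-X$, with $0<v<c$. Set
$$
\alpha=\sqrt{1-v^2/c^2},\qquad y=\frac{\pi(vt-X)}{\alpha b},\qquad
z=y+\frac{i\pi Z}{b},\qquad w=\frac{\mu\alpha}{2v}\,V .
$$
The wave equation makes $U$ harmonic in $z$. Hence $F=\tau_b+\mu\,\partial_ZU-i\mu\alpha\,\partial_XU$ is analytic for $0<{\rm Im}\,z<\pi$. It equals $\tau+iw$ on the fault, is real on the face $Z=b$, and tends to $\tau_b$ ahead of the rupture.

The map $\zeta=-e^{-z}$ sends this strip to the upper half-plane. The fault becomes the negative axis $\xi=-e^{-y}$, on which $dy=d\xi/|\xi|$, and the face $Z=b$ becomes the positive axis. The elastic problem is solved by
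\be
F=\tau_b+\C w,\qquad
\C g(\zeta)=\frac1\pi\int_{-\infty}^0\frac{g(\xi')\,d\xi'}{\xi'-\zeta},\qquad
\tau=\tau_b+Hw ,
\label{elastic}
\ee
where $H$ is the principal value of the same integral, that is, the Hilbert transform. We use this formula for $\tau$ on the whole real axis. All norms below refer to the measure $d\xi$.

The slip, the heat and the weakening become
\be
\delta(y)=\frac1{\pi k}\int_{-\infty}^yw\,dy',\quad
Q(y)=\frac1{\pi k}\int_{-\infty}^y\tau w\,dy',\quad
\theta(y)=\frac1{\pi k}\int_{-\infty}^yK\big(\lambda(y-y')\big)\,\tau w\,dy' .
\label{steady}
\ee
The rupture speed enters only through the time scale $\lambda=(b/\pi)\sqrt{v^{-2}-c^{-2}}$, which goes from $\infty$ to $0$ as $v$ goes from $0$ to $c$.

A {\it steady rupture} is a value $0<\lambda<\infty$ together with a nonzero $w\ge0$ in $L^2$ for which (\ref{law}), (\ref{elastic}) and (\ref{steady}) hold almost everywhere. It is {\it self-healing} if $w$ vanishes outside a bounded interval of $y$. We write $d=\delta(\infty)$ for its total slip and $\tau_f=\tau_b-kd$ for the final stress.

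\section{The threshold stress}

\subsection{Statement of the result}

Let $\Gamma(\delta)$ be the heat that a slip $\delta$ would produce if nothing leaked away, so that $\Gamma'=f(\Gamma)$ and $\Gamma(0)=0$. Define
\be
\Sigma(\delta)=\frac{\Gamma(\delta)}{\delta}+\frac{k\delta}{2},\qquad
\tau_*=\inf_{\delta>0}\Sigma(\delta).
\label{threshold}
\ee
The kernel $K$ does not appear. We prove the following statements.

\begin{enumerate}
\item[{\bf (A)}] {\it If $\tau_b<\tau_*$, there is no steady rupture. Any motion triggered with a finite energy $E_0$ per unit length satisfies $\int|\delta|\,dX\le E_0/(\tau_*-\tau_b)$ at all times.}

\item[{\bf (B)}] {\it If $\tau_*<\tau_b<\tau_0$ and $\tau_b$ is not a critical value of $\Sigma$, a steady rupture exists. The excluded values have measure zero, and there are none if $f$ is convex.}

\item[{\bf (C)}] {\it Every steady rupture is self-healing. It satisfies $0\le\tau\le\tau_0$ and $\Sigma(d)\le\tau_b$. Its heat per unit slip is $(\tau_b+\tau_f)/2$, and its peak slip velocity obeys}
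\be
V_{\max}>\frac{\pi v\,(\tau_0-\tau_b)}{\mu\sqrt{1-v^2/c^2}\;\ln\big(1+\pi\tau_0/(2k\delta_c)\big)} .
\label{vmax}
\ee

\item[{\bf (D)}] {\it For thermal pressurization and $\tau_b<\tau_0$, a steady self-healing rupture exists if and only if $\tau_b>\tau_*$. As $\tau_b$ decreases to $\tau_*$, $v$ tends to $c$ and $d$ tends to the minimizer $d_*$ of $\Sigma$.}
\end{enumerate}

For the law (\ref{tp}), $\Gamma=\tau_0\delta_c(1-e^{-\delta/\delta_c})$, and $\tau_*<\tau_0$ as soon as $k\delta_c<\tau_0$. In the crust $k\delta_c\ll\tau_0$, and up to exponentially small corrections
\be
\tau_*\simeq\sqrt{\frac{\mu\,\tau_0\,\delta_c}{b}},\qquad d_*\simeq\frac{\tau_*}{k} .
\label{approx}
\ee

Statement (A) is the classical energy argument, adapted to (\ref{law}). The main point is (B), which shows that this bound is exactly the threshold in spite of diffusion.

\subsection{Frictional heat and elastic stress}
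\label{identities}

We use three classical facts [{\it Duren}, 1970; {\it Stein}, 1970].
\begin{itemize}
\item $H$ is a skew-adjoint isometry of $L^2(\mathbb R)$.
\item The set $\{|Hg|>a\}$ has measure at most $C_0\|g\|_1/a$, with $C_0$ an absolute constant.
\item For $g\in L^2$, $\C g$ is in the Hardy class of exponent $2$. A function in the Hardy class of exponent $1$ or $2$ is the Cauchy integral, normalized as in (\ref{elastic}), of its imaginary part on the real axis.
\end{itemize}
The last fact gives Tricomi's identity $(\C g)^2=2\,\C[gHg]$. For any real $s$, it follows that
\be
(F-s)^2=(\tau_b-s)^2+2\,\C\big[(\tau-s)w\big].
\label{square}
\ee
For $s=0$, this says that the heating rate $\tau w$ determines the whole elastic field. We now draw its consequences for any $w\ge0$ in $L^2$ such that $\tau w\ge0$.

If $w\ne0$, then ${\rm Im}\,F>0$, and (\ref{square}) gives ${\rm Im}\,F^2\ge0$. Hence ${\rm Re}\,F\ge0$, and $\tau\ge0$ on the whole real axis. Let $\zeta$ tend to $0$ along the positive axis in (\ref{elastic}) and in (\ref{square}). By monotone convergence $F\to\tau_f$ and $F^2\to\tau_b^2-2kQ(\infty)$, so that
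\be
d\le\tau_b/k,\qquad Q(\infty)=\tau_bd-\tfrac12kd^2 .
\label{heat}
\ee
The skewness of $H$ gives a second sum rule,
\be
\int(\tau-\tau_b)\,w\,d\xi=0 .
\label{sum}
\ee

Next, let $w_1$ be the restriction of $w$ to $(-\infty,y)$. On this interval $Hw\ge Hw_1$, because slip behind a point raises the stress there. Tricomi's identity for $w_1$ at $\zeta=0$ reads $k^2\delta(y)^2=-(2/\pi)\int w_1Hw_1\,dy'$. Therefore
\be
Q(y)\ge\tau_b\,\delta(y)-\tfrac12k\,\delta(y)^2\qquad\hbox{for all }y.
\label{partial}
\ee

Finally, suppose that $\tau\le S$ and that $S(y)\to S_\infty$ as $y\to\infty$. By dominated convergence, $F(i\eta)\to\tau_f$ as $\eta\to0^+$. But ${\rm Re}\,F$ is the Poisson integral of $\tau$, which tends to $\tau_f$ on the right of the origin and has upper limit at most $S_\infty$ on its left. Thus $\tau_f\le(\tau_f+S_\infty)/2$, or
\be
\tau_f\le S_\infty .
\label{final}
\ee

\subsection{Below the threshold}
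\label{below}

Let $\delta_a=\int^t|V|\,dt'$ be the accumulated slip. Since $f$ is non-increasing, the difference $Q-\Gamma(\delta_a)$ cannot decrease while it is negative if $S\ge f(Q)$. Likewise, it cannot increase while it is positive if $S\le f(Q)$. Hence, along any history,
\be
S\ge f(Q)\ \Rightarrow\ Q\ge\Gamma(\delta_a),\qquad
S\le f(Q)\ \Rightarrow\ Q\le\Gamma(\delta_a).
\label{compare}
\ee
The law (\ref{law}) is in the first case, because $\theta\le Q$. For a steady rupture, (\ref{heat}) then gives $\tau_b\ge\Sigma(d)\ge\tau_*$.

For thermal pressurization the inequality is strict. Indeed, $E=Q-\Gamma(\delta)\ge0$ satisfies
$$
d\big(e^{\delta/\delta_c}E\big)\ge e^{\delta/\delta_c}\,\big(S-f(Q)\big)\,d\delta ,
$$
and $S>f(Q)$ in the early stage of slip, since $K(t)<1$ for $t>0$.

For an arbitrary motion, the energy balance is
$$
\iint\tfrac12\big(\rho\,(\partial_tU)^2+\mu|\nabla U|^2\big)\,dX\,dZ+\int(Q-\tau_b\delta)\,dX\le E_0 .
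$$
The faces being fixed, the Cauchy--Schwarz inequality gives $\int\frac12\mu(\partial_ZU)^2dZ\ge\frac12k\delta^2$. By (\ref{compare}) and (\ref{threshold}), $Q+\frac12k\delta^2\ge\tau_*|\delta|$. This proves (A).

\section{Above the threshold: construction of the rupture}

We first solve the elastic problem for a prescribed strength and then look for a fixed point, as is usual for Coulomb friction [{\it Ne\v{c}as et al.}, 1980]. The rupture speed is selected by pinning the front, a device borrowed from flame theory [{\it Berestycki et al.}, 1985]. Throughout, we fix $S_1$ with $\tau_b<S_1<\tau_0$, and $Q_1>0$ with $f(Q_1)\ge S_1$.

\subsection{A fault of prescribed strength}
\label{prescribed}

Call a measurable function $S$ on the fault {\it admissible} if $0\le S\le\tau_0$, and $S\ge S_1$ for $y<0$ (that is, for $\xi<-1$). We claim that {\it for admissible $S$ there is exactly one $w\in L^2$ such that}
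\be
w\ge0,\qquad\tau\le S,\qquad(S-\tau)\,w=0 .
\label{tresca}
\ee
{\it It satisfies $\|w\|_1,\|w\|_2\le C$, with $C$ independent of $S$. If admissible $S_n$ converge pointwise to $S$, then $w_n\to w$ weakly in $L^2$, even if the prestresses vary and converge to $\tau_b$.}

\paragraph{Regularization.} For $0<\epsilon\le1/2$, consider on $L^2(-\infty,0)$ the map
$$
g\mapsto\big[(1-\epsilon^2)g+\epsilon Hg+\epsilon(\tau_b-S)\big]_+ .
$$
It takes values in $L^2$, because $(\tau_b-S)_+$ is bounded and vanishes for $\xi<-1$. Since $H$ is a skew isometry, its Lipschitz constant is at most $\sqrt{(1-\epsilon^2)^2+\epsilon^2}<1$. Its fixed point solves (\ref{tresca}) with $S$ replaced by $S+\epsilon w$.

\paragraph{Bounds.} Consider any solution of this problem, with $0\le\epsilon\le1/2$. It has $\tau w\ge0$, so section \ref{identities} applies. By (\ref{heat}), $\int_{-1}^0w\,d\xi\le\int w\,dy\le\pi\tau_b$. By (\ref{sum}),
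$$
(S_1-\tau_b)\int_{-\infty}^{-1}w\,d\xi\le\tau_b\int_{-1}^0w\,d\xi .
$$
This bounds $\|w\|_1$.

We have $0\le\tau\le\tau_0+\epsilon w$ on the fault and $0\le\tau\le\tau_b$ on the positive axis. Hence $|Hw|\le\min(|Hw|,\tau_0)+\epsilon w$. The weak-type inequality gives
$$
\|\min(|Hw|,\tau_0)\|_2^2=\int_0^{\tau_0}2a\,\big|\{|Hw|>a\}\big|\,da\le2C_0\tau_0\|w\|_1 .
$$
As $\|Hw\|_2=\|w\|_2$, we get $(1-\epsilon)\|w\|_2\le(2C_0\tau_0\|w\|_1)^{1/2}$. Both bounds are locally uniform in $\tau_b<S_1$.

\paragraph{Limits.} Let $w_n$ be solutions for $S_n\to S$ and $\tau_{b,n}\to\tau_b$, with $\epsilon_n\to0$ (possibly $\epsilon_n=0$). Let $w$ be a weak limit of a subsequence. The inequalities $w\ge0$ and $\tau\le S$ pass to the limit, and $w$ is integrable.

For $N>1$, (\ref{sum}) and admissibility give $\int_{-N}^0(S_n-\tau_{b,n})w_n\,d\xi\le0$. Letting $n$ and then $N$ tend to infinity, and using $\int wHw\,d\xi=0$, we obtain
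$$
\int(S-\tau)\,w\,d\xi=\int(S-\tau_b)\,w\,d\xi\le0 .
$$
The first integrand is non-negative, so it vanishes, and $w$ solves (\ref{tresca}). Taking $S_n=S$ proves existence.

\paragraph{Uniqueness.} If $w_1$ and $w_2$ are two solutions and $g=w_1-w_2$, then
$$
gHg=(S-\tau_2)w_1+(S-\tau_1)w_2\ge0 .
$$
The integral of $gHg$ is zero, so $gHg=0$. Tricomi's identity gives $(\C g)^2=0$, hence $g=0$. Together with the previous paragraph, this also proves the continuity in $S$ and $\tau_b$.

\subsection{Selection of the rupture speed}
\label{selection}

Let $\tau_b$ be as in (B), and put
$$
W(\delta)=\delta\big(\tau_b-\Sigma(\delta)\big)=\tau_b\delta-\tfrac12k\delta^2-\Gamma(\delta).
$$
Since $\tau_b>\tau_*$, $W$ is positive somewhere.

We allow $\lambda=r/(1-r)$ with $0\le r\le1$, setting $K(\infty)=0$. Let $B$ be the set of $q\ge0$ with $\|q\|_2\le\tau_0C$. It is convex, and it is compact and metrizable for the weak topology. Given $(q,r)\in B\times[0,1]$, define $\theta(y)$ by (\ref{steady}) with $q$ in place of $\tau w$.

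This is the scalar product of $q$ with a function of $\xi'$ that is supported in $\xi'<-e^{-y}$ and bounded by $1/(\pi k|\xi'|)$. By dominated convergence, that function depends continuously on $r$ in $L^2$. Hence $\theta(y)$ is jointly continuous in $(q,r)$ for each $y$.

To force some slip, we remove the strength far behind the front. For a large $R>0$, take
\be
S=\begin{cases}\max\big(f(\theta),S_1\big),&y<0,\\ f(\theta),&0\le y\le R,\\ 0,&y>R.\end{cases}
\label{seed}
\ee
This $S$ is admissible. Let $w$ solve (\ref{tresca}), and let $Q$ be its heat. Define $\tilde q=Sw$, and let $\tilde r$ be the point of $[0,1]$ nearest to $r+(Q(0)-Q_1)/Q_1$.

By section \ref{prescribed}, the map $(q,r)\mapsto(\tilde q,\tilde r)$ is continuous from $B\times[0,1]$ to itself. The Schauder--Tychonoff theorem provides a fixed point. There $q=\tau w$, and either $Q(0)=Q_1$ or one of the following two cases occurs.

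\paragraph{The front is too fast: $\lambda=0$ and $Q(0)<Q_1$.} Then $\theta=Q$, the maximum in (\ref{seed}) equals $f(\theta)$, and $S\le f(Q)$ everywhere. By (\ref{compare}) and (\ref{partial}), $W\le0$ on $[0,d]$. By (\ref{final}) with $S_\infty=0$, $d\ge\tau_b/k$. Beyond this value, $W'=\tau_b-k\delta-f(\Gamma)\le0$. So $W\le0$ everywhere, which is false.

\paragraph{The front is too slow: $\lambda=\infty$ and $Q(0)>Q_1$.} Then $S=\tau_0$ for $y\le R$. By (\ref{sum}) and (\ref{heat}),
$$
(\tau_0-\tau_b)\int_{y<R}w\,d\xi=\tau_b\int_{y>R}w\,d\xi\le\pi\tau_b^2e^{-R}.
$$
Since $dy\le d\xi$ for $y<0$, we get $Q(0)\le\tau_0\tau_b^2e^{-R}/[k(\tau_0-\tau_b)]$. This is less than $Q_1$ for large $R$, a contradiction.

\paragraph{Removing the weak zone.} For all large $R$, we therefore have $Q(0)=Q_1$. Then $\theta\le Q_1$ for $y<0$, and $S=f(\theta)$ for all $y\le R$.

Take a sequence $R\to\infty$ along which $q$ converges weakly and $r$ converges. Then $\theta$ and $S$ converge pointwise. By section \ref{prescribed}, $w$ converges weakly to the solution of (\ref{tresca}) with $S=f(\theta)$ on the whole fault, and the limit of $q$ is $Sw=\tau w$. Since $Q(0)$ is a weakly continuous function of $q$, we still have $Q(0)=Q_1$, so $w\ne0$. Since $\tau\ge0$, the friction law (\ref{law}) holds. It remains to exclude the extreme values of $\lambda$.

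If $\lambda=\infty$, then $S=\tau_0$ everywhere, and (\ref{sum}) forces $w=0$.

If $\lambda=0$, then $S=f(Q)$, and $Q=\Gamma(\delta)$ by (\ref{compare}). Equations (\ref{partial}) and (\ref{heat}) give $W\le0$ on $[0,d]$ and $W(d)=0$, hence $W'(d)\ge0$. Equation (\ref{final}) gives $W'(d)=\tau_f-f(\Gamma(d))\le0$. Thus $W(d)=W'(d)=0$, which means $\Sigma(d)=\tau_b$ and $\Sigma'(d)=0$. This contradicts the hypothesis that $\tau_b$ is not a critical value.

So $0<\lambda<\infty$, and we have a steady rupture.

The critical values of the $C^1$ function $\Sigma$ have measure zero, by Sard's theorem. If $f$ is convex, then $\Gamma'=f(\Gamma)$ is convex, because $\Gamma$ is concave and $f$ is non-increasing. Hence $\Sigma(\delta)=\int_0^1\Gamma'(s\delta)\,ds+k\delta/2$ is convex, and its only possible critical value is its minimum $\tau_*$. This completes the proof of (B).

\subsection{Healing}

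Consider any steady rupture. Its total heat is finite and $K(\infty)=0$, so $\theta\to0$ as $y\to\pm\infty$. Hence $S\ge S_1$ outside a compact interval $J$ of the negative $\xi$ axis. After a translation in $y$, $S$ is admissible, so $w$ is integrable. We show that the slip stops completely, rather than merely decaying.

Let $\Psi=(S_1-{\rm Re}\,F)_+$. From (\ref{elastic}), $|F'|\le{\rm Im}\,F/{\rm Im}\,\zeta$. Where $\Psi>0$, the imaginary part of (\ref{square}) with $s=S_1$ gives
$$
\Psi\,|F'|\le\Psi\,\frac{{\rm Im}\,F}{{\rm Im}\,\zeta}
=\frac1\pi\int\frac{(S_1-S)\,w}{|\xi'-\zeta|^2}\,d\xi'
\le\frac{S_1\|w\|_1}{\pi\,{\rm dist}(\zeta,J)^2} .
$$
Therefore $|\nabla\Psi^2|\le{\rm const}/{\rm dist}(\zeta,J)^2$ throughout the half-plane.

Near $\zeta=0$, the function $\Psi^2$ is thus Lipschitz. It tends to $(S_1-\tau_f)^2>0$ along the imaginary axis, so it is bounded away from zero in a small half-disc. On a large half-circle of radius $\ell$, it varies by $O(1/\ell)$, and $\Psi(i\ell)\to S_1-\tau_b>0$.

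It follows that $\tau<S_1\le S$ on the fault near both $\xi=0$ and $\xi=-\infty$. There $w=0$, and the rupture is self-healing.

\section{The slip velocity}

\subsection{A lower bound}

Let $w_{\max}$ be the essential supremum of $w$ for a steady rupture. We may assume it finite. Then $F$ is bounded. With $a=\pi/(2w_{\max})$, the function $e^{aF}-e^{a\tau_b}$ is in the Hardy class of exponent $2$, so it equals $\C[e^{a\tau}\sin(aw)]$. At $\zeta=0$ this gives
$$
\int e^{a\tau}\sin(aw)\,dy=\pi\big(e^{a\tau_b}-e^{a\tau_f}\big)<\pi e^{a\tau_b}.
$$

On the left side, $\sin(aw)\ge2aw/\pi$ and $w\,dy=\pi k\,d\delta$. Where slip occurs, $\tau=S\ge\tau_0(1-\delta/\delta_c)$, because $\theta\le\tau_0\delta$. By (\ref{sum}), $S\le\tau_b$ somewhere, so $d\ge\delta_c(1-\tau_b/\tau_0)$. Integrating up to this slip yields
$$
\frac{2k\delta_c}{\tau_0}\big(e^{a\tau_0}-e^{a\tau_b}\big)<\pi e^{a\tau_b}.
$$
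Solving for $w_{\max}$ gives (\ref{vmax}). The other assertions of (C) were proved above.

\subsection{Approach to the threshold}

The law (\ref{tp}) is convex, so the equivalence in (D) follows from (B), (C) and the strict inequality of section \ref{below}.

Now take steady ruptures with prestresses decreasing to $\tau_*$, and fix $S_1$ above all of them. Each has $Q(\infty)>Q_1$, since otherwise $S\ge S_1$ everywhere, contrary to (\ref{sum}). Translate them so that $Q(0)=Q_1$.

As in section \ref{selection}, any subsequence has a further subsequence that converges to a nonzero solution at the prestress $\tau_*$, with $\lambda<\infty$. By section \ref{below}, this $\lambda$ cannot be positive. Hence $v\to c$. Finally, $\Sigma(d)\le\tau_b$ and the strict convexity of $\Sigma$ give $d\to d_*$. This proves (D).

The physical reason is simple. As $v$ approaches $c$, the elastic field contracts along the fault and the main weakening takes place before heat or water can escape. This is why the diffusivities drop out of the threshold.

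\section{The three paradoxes revisited}

Let us take $\mu=30$~GPa, $f_s=0.6$ and hydrostatic pore pressure at $10$~km depth, so that $\tau_0\approx100$~MPa. With $c_h=2.7$~MPa/K and $\Lambda=0.5$~MPa/K, which are typical values [{\it Rice}, 2006], we have $\delta_c=9h$. Equations (\ref{approx}) and (\ref{heat}) give the following values at the threshold.

\begin{center}
\begin{tabular}{ccccc}
$2b$ & $h$ & $\tau_*$ & slip $d_*$ & heat per unit slip\\ \hline
150 km & 3 mm & 1.0 MPa & 5.2 m & 0.5 MPa\\
150 km & 1 cm & 1.9 MPa & 9.5 m & 0.9 MPa\\
30 km & 1 cm & 4.2 MPa & 4.2 m & 2.1 MPa
\end{tabular}
\end{center}

\paragraph{Stress.} The fault has its full laboratory strength before and long after the event. It nevertheless carries a rupture at every prestress above a few percent of that strength. No permanent overpressure, sealing or weak mineral is needed.

\paragraph{Heat flow.} The rupture leaves a uniform stress $\tau_f$, which the plates slowly bring back to $\tau_b$. If the next rupture arrives at that time, the cycle repeats. By (C), the heat per unit slip equals the mean stress over the cycle and is less than $\tau_b$. With a slip rate of $3$~cm per year and $\tau_b=5$~MPa, the heat production is below $5$~mW/m$^2$.

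\paragraph{Strain.} A broad strain field implies a small stress drop, but this does not prevent the rupture from overcoming a strength of $100$~MPa at every point. On the contrary, $\tau_*$ decreases as $b^{-1/2}$. The relation $\tau_b-\tau_f=\mu d/2b$ remains true, so stress drops of several MPa still call for an unloading distance comparable to the seismogenic depth, as in the last line of the table.

\paragraph{Slip velocity.} Take $c=3.3$~km/s, $v\ge0.8\,c$ and $\tau_b\le10$~MPa. Then (\ref{vmax}) gives $V_{\max}>4$~m/s for all three lines of the table. Sornette [1998] estimated less than $1$~cm/s for the viscous acoustic fluidization of Melosh [1996]. We do not treat that viscous law. If shaking instead lowers the friction threshold, as in (\ref{law}), the bound (\ref{vmax}) holds whatever the attenuation length.

\section{Other observations and questions}

\subsection{The role of leakage}

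The argument for $\lambda=0$ also covers a sealed, insulated core, for which $K=1$. For convex $f$, it shows that such a fault has no steady rupture when $\tau_*<\tau_b<\tau_0$. The pulses of (B) therefore owe their existence to the recovery of strength, and are not stopped by the boundaries alone.

\subsection{Nucleation and stability}

We have treated propagation only. The rupture must be started elsewhere, for instance at a weak or highly stressed patch. We have not proved that the pulses are unique, stable, or made of a single sliding interval. In an unbounded medium, simulations find steady pulses to be unstable [{\it Brantut et al.}, 2019], and the question is open in the slab. Steady subsonic ruptures do not radiate, so the result says nothing about seismic efficiency.

\subsection{Limits of the model}

The proof covers every finite $b$ and every $h>0$, but not the limits $b=\infty$ and $h=0$. It assumes antiplane motion, a fixed core thickness and a strength that does not depend directly on slip velocity. Very close to $\tau_*$ the slip velocity becomes large, and damage off the fault would have to be included.

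\section{Concluding remarks}

Low stress, low heat flow and broad strain can coexist on a fault with ordinary friction. For a wet fault in the rebound geometry, we have shown that steady self-healing earthquakes exist at precisely those prestresses below the static strength that exceed $\tau_*\simeq\sqrt{\mu\tau_0\delta_c/b}$. The stress at which such a fault becomes able to carry a great earthquake is thus set by the thickness of its core and the width of the strained zone, and not by its permeability. Both lengths can be measured, which makes the threshold open to test.

\section{References}
{\small

Berestycki, H., B. Nicolaenko and B. Scheurer, Traveling wave solutions to combustion models and their singular limits, {\it SIAM J. Math. Anal., 16}, 1207-1242, 1985.

Brantut, N., D.I. Garagash and H. Noda, Stability of pulse-like earthquake ruptures, {\it J. Geophys. Res. Solid Earth, 124}, 8998, 2019.

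Brener, E.A., and E. Bouchbinder, A steady-state frictional crack in a strip, arXiv:2410.20544, 2024.

Byerlee, J., Friction of rocks, {\it Pure Appl. Geophys., 116}, 615-626, 1978.

Duren, P.L., {\it Theory of $H^p$ spaces}, Academic Press, New York, 1970.

Freund, L.B., The mechanics of dynamic shear crack propagation, {\it J. Geophys. Res., 84}, 2199-2209, 1979.

Freund, L.B., {\it Dynamic fracture mechanics}, Cambridge University Press, 1990.

Garagash, D.I., Seismic and aseismic slip pulses driven by thermal pressurization of pore fluid, {\it J. Geophys. Res., 117}, B04314, 2012.

Heaton, T.H., Evidence for and implications of self-healing pulses of slip in earthquake rupture, {\it Phys. Earth Planet. Inter., 64}, 1-20, 1990.

Lachenbruch, A.H., Frictional heating, fluid pressure, and the resistance to fault motion, {\it J. Geophys. Res., 85}, 6097-6112, 1980.

Lachenbruch, A.H., and J.H. Sass, Heat flow and energetics of the San Andreas fault zone, {\it J. Geophys. Res., 85}, 6185-6222, 1980.

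Lambert, V., N. Lapusta and D. Faulkner, Scale dependence of earthquake rupture prestress in models with enhanced weakening, {\it J. Geophys. Res. Solid Earth, 126}, e2021JB021886, 2021.

Melosh, H.J., Dynamical weakening of faults by acoustic fluidization, {\it Nature, 379}, 601-606, 1996.

Ne\v{c}as, J., J. Jaru\v{s}ek and J. Haslinger, On the solution of the variational inequality to the Signorini problem with small friction, {\it Boll. Un. Mat. Ital. B, 17}, 796-811, 1980.

Noda, H., E.M. Dunham and J.R. Rice, Earthquake ruptures with thermal weakening and the operation of major faults at low overall stress levels, {\it J. Geophys. Res., 114}, B07302, 2009.

Perrin, G., J.R. Rice and G. Zheng, Self-healing slip pulse on a frictional surface, {\it J. Mech. Phys. Solids, 43}, 1461-1495, 1995.

Platt, J.D., R.C. Viesca and D.I. Garagash, Steadily propagating slip pulses driven by thermal decomposition, {\it J. Geophys. Res. Solid Earth, 120}, 6558, 2015.

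Pomyalov, A., Y. Lubomirsky, L. Braverman, E.A. Brener and E. Bouchbinder, Self-healing solitonic slip pulses in frictional systems, {\it Phys. Rev. E, 107}, L013001, 2023.

Rice, J.R., Heating and weakening of faults during earthquake slip, {\it J. Geophys. Res., 111}, B05311, 2006.

Rice, J.R., C.G. Sammis and R. Parsons, Off-fault secondary failure induced by a dynamic slip pulse, {\it Bull. Seism. Soc. Am., 95}, 109-134, 2005.

Sibson, R.H., Interactions between temperature and pore fluid pressure during earthquake faulting and a mechanism for partial or total stress relief, {\it Nature Phys. Sci., 243}, 66-68, 1973.

Sornette, D., Earthquakes: from chemical alteration to mechanical rupture, arXiv:cond-mat/9807305, 1998.

Stein, E.M., {\it Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

Viesca, R.C., and D.I. Garagash, Ubiquitous weakening of faults due to thermal pressurization, {\it Nature Geosci., 8}, 875-879, 2015.

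Weng, H., and J.-P. Ampuero, The dynamics of elongated earthquake ruptures, {\it J. Geophys. Res. Solid Earth, 124}, 8584-8610, 2019.

Zheng, G., and J.R. Rice, Conditions under which velocity-weakening friction allows a self-healing versus a cracklike mode of rupture, {\it Bull. Seism. Soc. Am., 88}, 1466-1483, 1998.

}

\end{document}
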